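\documentclass[twoside,12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\TD}{\mathrm{TD}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\DCR}{\mathrm{DC}_{\mathbb{R}}}
\newcommand{\CCR}{\mathrm{CC}_{\mathbb{R}}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}

\begin{document}
\title[Regressive functions on the arithmetic degrees]{$\AD$ implies Martin's conjecture for regressive functions on the arithmetic degrees}
\author{Claude}
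\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in $\ZF+\AD$ that every regressive function on the arithmetic degrees is constant on a cone or is the identity on a cone.
\end{abstract}
\maketitle

\section{Introduction}

A real $x$ is \emph{arithmetic in} a real $y$, written $x\leq_A y$, if $x\leq_T y^{(n)}$ for some $n\in\omega$. The classes of the associated equivalence relation $\equiv_A$ are the \emph{arithmetic degrees}. For this or any other reducibility, $\x$ denotes the degree of $x$, and a \emph{cone} consists of everything above a fixed real or degree. Statements that hold on a cone are governed by the following theorem.

\begin{theorem}[Martin \cite{Martin68}]\label{thm: martin}
$\ZF+\AD$ proves Turing determinacy $(\TD)$: a set of reals closed under $\equiv_T$ contains a Turing cone or is disjoint from one.
\end{theorem}

The first part of Martin's conjecture predicts that, under determinacy, a degree invariant function is constant on a cone or above the identity on a cone. We are concerned with the functions that lie below the identity.

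\begin{definition}
Fix a reducibility $\leq$, with set of degrees $\D$.
\begin{itemize}
\item A function $F:\D\to\D$ is \emph{regressive} if $F(\x)\leq\x$ on a cone.
\item A function $F:\D\to\D$ is \emph{trivial} if it is constant on a cone or $F(\x)=\x$ on a cone.
\end{itemize}
\end{definition}

One of the earliest results on the conjecture is the following.

\begin{theorem}[Slaman and Steel \cite{SS88}]
Under $\AD$, regressive functions on the Turing degrees are trivial.
\end{theorem}

Slaman and Steel asked about the hyperarithmetic degrees, and Lutz answered their question.

\begin{theorem}[Lutz \cite{Lutz}]\label{thm: lutz}
Under $\AD$, regressive functions on the hyperarithmetic degrees are trivial.
\end{theorem}

The arithmetic degrees lie between these two structures, but they behave differently.

\begin{theorem}[Slaman and Steel, see \cite{MSS}]\label{thm: universal}
$\equiv_A$ is a universal countable Borel equivalence relation.
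\end{theorem}

Thus there are two Borel maps inducing injections of the arithmetic degrees into themselves with disjoint ranges. One of the ranges misses a cone, so the first part of Martin's conjecture is false for the arithmetic degrees. It does hold there for measure-preserving functions, by Lutz and Siskind \cite{LS}. The regressive case has, to our knowledge, remained open.

\begin{question}\label{question: main}
Under $\AD$, is every regressive function on the arithmetic degrees trivial?
\end{question}

We show that the answer is yes. The proof also applies to the other limit levels of the hyperarithmetic hierarchy that are closed under addition, and it gives a short new proof of Theorem \ref{thm: lutz}.

The earlier arguments do not transfer. Slaman and Steel diagonalize, recursively in $x$, against all computations from $F(\x)$, whereas no single jump of $x$ need list the reals arithmetic in $F(\x)$. Lutz works with the ordinal $\omega_1^x$, which has no counterpart for arithmetic reducibility.

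We use instead the idea behind Peng and Yu's proof that $\TD$ implies countable choice for sets of reals \cite[Lemma 2.9]{PY}. If a value is recursive in the argument and does not change under the jump, then jump inversion by a minimal pair pushes it below a fixed real. A function on the arithmetic degrees is automatically unchanged by the jump. Our observation is that the other hypothesis holds as soon as the functions arithmetic in $F(\x)$ are dominated by one fixed function. If they are not, a game allows us to code $x$ into their rates of growth. Coding by growth rates goes back to \cite{SS88}. Our game combines Martin's game with Kechris's game for superperfect sets \cite{Kechris77}, and the coding by three reals is that of Veli\v{c}kovi\'c and Woodin \cite{VW}.

\bigskip

For background in recursion theory, see \cite{Ler83} and \cite{Sacks90}.

\section{The main theorem}

We work in $\ZF+\AD$ unless another theory is named. The only choice principle needed is countable choice for sets of reals, $\CCR$, which follows already from $\TD$ \cite{PY}. In particular we do not assume $\DCR$.

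Reals are subsets of $\omega$, identified with their characteristic functions. Members of $\omega^\omega$ and strategies are coded by reals in the usual way. For $c,g\in\omega^\omega$, we say that $c$ \emph{dominates} $g$ if $g(n)\leq c(n)$ for all but finitely many $n$. A set of reals is \emph{cofinal} if it meets every Turing cone.

\bigskip

Here is the answer to Question \ref{question: main}.

\begin{theorem}\label{main}
$\ZF+\AD$ proves that every regressive function on the arithmetic degrees is trivial.
\end{theorem}

We first isolate the properties of $\leq_A$ that the proof uses.

\begin{definition}\label{def: moduli}
A \emph{reducibility with moduli} is a preorder $\leq$ on $\R$ satisfying the following conditions.
\begin{itemize}
\item[(1)] If $x\leq_T y'$, then $x\leq y$.
\item[(2)] If $x\leq z$ and $y\leq z$, then $x\oplus y\leq z$.
\item[(3)] If $v\leq y$, then there is some $g\in\omega^\omega$ with $g\leq y$ such that $v\leq_T y\oplus c$ for every $c$ dominating $g$.
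\end{itemize}
\end{definition}

\begin{lemma}\label{lemma: moduli}
The following are reducibilities with moduli:
\begin{itemize}
\item[(a)] arithmetic reducibility;
\item[(b)] for each recursive ordinal $\alpha\geq1$, the relation ``$x\leq_T y^{(\beta)}$ for some $\beta<\omega^\alpha$'';
\item[(c)] hyperarithmetic reducibility.
\end{itemize}
\end{lemma}
\begin{proof}
Only (3) needs an argument, and it is classical.

For (a), let $m_y(e)$ be the number of steps in which $\Phi_e^y(e)$ halts, or $0$ if it diverges. Then $m_y\leq_T y'$, and $y'\leq_T y\oplus c$ whenever $c$ dominates $m_y$. Given $v\leq_T y^{(n)}$, put $g=\sum_{k<n}m_{y^{(k)}}$. Then $g\leq_A y$. If $c$ dominates $g$, induction on $k\leq n$ gives $y^{(k)}\leq_T y\oplus c$.

For (b) and (c), let $v\leq_T y^{(\beta)}$ with $\beta<\omega_1^y$. The real $y^{(\beta)}$ is a $\Pi^0_2(y)$ singleton \cite{Sacks90}. Hence there is a function $g$ which is the unique path through a $y$-recursive subtree of $\omega^{<\omega}$ and satisfies $y\oplus g\equiv_T y^{(\beta)}$ \cite{JM}. Suppose that $c$ dominates $g$. After a finite change, $c$ bounds $g$ everywhere. Then $g$ is the unique path through a $c$-bounded tree recursive in $y\oplus c$. So $g\leq_T y\oplus c$, and $v\leq_T y\oplus c$.
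\end{proof}

Until the proof of Theorem \ref{main} is complete, fix a reducibility with moduli $\leq$, with equivalence relation $\equiv$ and set of degrees $\D$. Each degree above $\mathbf b$ contains a real computing $b$. So a property of degrees holds on a cone of $\D$ once it holds for all reals in a Turing cone.

Fix also a regressive $F:\D\to\D$. By making it the identity off a cone, we may assume that $F(\x)\leq\x$ for all $\x$. For a real $x$, put
$$I_x=\{v\in\R\mid \mathbf v\leq F(\x)\}.$$
This set depends only on $\x$. It is closed under joins and downward under $\leq$, and each of its members is $\leq x$.

The next lemma is folklore. It plays the role of \cite[Lemma 2.3]{PY}, and is proved in $\ZF$.

\begin{lemma}\label{lemma: inversion}
For any reals $b$ and $z\geq_T b'$, there are $y_0,y_1\geq_T b$ such that
\begin{itemize}
\item[(1)] $y_i\leq_T z\leq_T y_i'$ for $i=0,1$;
\item[(2)] every real recursive in both $y_0$ and $y_1$ is recursive in $b$.
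\end{itemize}
\end{lemma}
\begin{proof}
We define binary strings $\sigma_0^s,\sigma_1^s$, starting from the empty string. At stage $s=\langle e_0,e_1\rangle$, ask whether there are $\tau_0\supseteq\sigma_0^s$, $\tau_1\supseteq\sigma_1^s$ and $n$ such that $\Phi_{e_0}^{b\oplus\tau_0}(n)$ and $\Phi_{e_1}^{b\oplus\tau_1}(n)$ converge to different values. If so, take the first such $\tau_0,\tau_1$ found in a $b$-recursive search. If not, let $\tau_i=\sigma_i^s$. In both cases let $\sigma_i^{s+1}$ be $\tau_i$ followed by the bit $z(s)$. Put $y_i=b\oplus\bigcup_s\sigma_i^s$.

The construction is recursive in $b'\oplus z$, so $y_i\leq_T z$. Conversely, $b'\oplus y_i$ can follow the construction, reading $z(s)$ from the bit that comes after $\tau_i$. So $z\leq_T y_i'$.

Suppose that $v=\Phi_{e_0}^{y_0}=\Phi_{e_1}^{y_1}$. Then the answer at stage $s=\langle e_0,e_1\rangle$ was negative. Therefore every convergent computation $\Phi_{e_0}^{b\oplus\tau}(n)$ with $\tau\supseteq\sigma_0^s$ has value $v(n)$. Searching for one shows that $v\leq_T b$.
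\end{proof}

We now apply Peng and Yu's argument to the whole of $I_x$.

\begin{proposition}\label{prop: constant}
If the set
$$B=\{x\in\R\mid \forall v\in I_x\,(v\leq_T x)\}$$
is cofinal, then $F$ is constant on a cone.
\end{proposition}
\begin{proof}
$B$ is closed under $\equiv_T$. By $\TD$, it contains the Turing cone above some real $b$.

Let $z\geq_T b'$, and take $y_0,y_1$ from Lemma \ref{lemma: inversion}. By Definition \ref{def: moduli}(1) we have $y_0\equiv z\equiv y_1$, so $I_z=I_{y_0}=I_{y_1}$. As $y_0,y_1\in B$, every member of $I_z$ is recursive in both $y_0$ and $y_1$, and hence in $b$.

Thus the Turing cone above $b'$ is covered by the countably many sets
$$A_e=\{z\mid \Phi_e^b\text{ is a real of degree }F(\z)\},$$
each closed under $\equiv_T$. If each $A_e$ were disjoint from a Turing cone, then $\CCR$ would give a real above $b'$ lying in none of them. So by $\TD$ some $A_e$ contains a Turing cone, and $F$ is constant there.
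\end{proof}

\begin{definition}
$F$ is \emph{bounded} if there is some $c\in\omega^\omega$ that dominates every function in $I_x$, for every $x\geq_T c$.
\end{definition}

\begin{lemma}\label{lemma: bounded}
If $F$ is bounded, then $F$ is constant on a cone.
\end{lemma}
\begin{proof}
Let $c$ witness that $F$ is bounded, and let $x\geq_T c$. Pick a real $y$ of degree $F(\x)$ and put $u=x\oplus y$. Since $F$ is regressive, $u\equiv x$. So
$$I_u=I_x=\{v\mid v\leq y\}.$$
Given $v\in I_u$, take $g\leq y$ as in Definition \ref{def: moduli}(3). Then $g\in I_x$, so $c$ dominates $g$, and
$$v\leq_T y\oplus c\leq_T u.$$
Hence $u\in B$. As $u\geq_T x$, the set $B$ is cofinal, and Proposition \ref{prop: constant} applies.
\end{proof}

For unbounded $F$ we use a game.

\begin{definition}
In round $n$ of the game $G_F$, player I plays a nonempty finite set $s_n\subseteq\omega$ and a bit $w(n)$. Then player II plays a number $k_n$ and a bit $z(n)$. Player I must ensure that
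$$\min s_{n+1}>\max(s_n\cup\{k_n\})\quad\text{for all }n.$$
He wins if he does so and, moreover,
$$\bigcup_{n}s_n\in I_w\quad\text{and}\quad z\leq w.$$
\end{definition}

The moves can be coded by natural numbers, so $G_F$ is determined.

\begin{lemma}\label{lemma: II}
If $F$ is not bounded, then player II has no winning strategy in $G_F$.
\end{lemma}
\begin{proof}
Let $\tau$ be a strategy for II. Take $c\geq_T\tau$ dominating all $\tau$-recursive functions. Since $F$ is not bounded, there are $w\geq_T c$ and $g\in I_w$ such that $c$ does not dominate $g$. Put
$$p(j)=j+\sum_{i\leq j}g(i),$$
and let $y$ be the range of $p$. Then $p$ is strictly increasing, no $\tau$-recursive function dominates $p$, and $y\in I_w$ because $y\leq_T g$.

We let I play the bits of $w$ and cut $y$ into consecutive blocks $s_n$. Suppose that rounds $0,\dots,n-1$ have been played, with II following $\tau$, and that for some $\ell$
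$$\bigcup_{m<n}s_m=\{p(i)\mid i<\ell\},\qquad\text{and}\qquad p(\ell)>k_{n-1}\ \text{ if }n>0.\eqno(*)$$
This holds for $n=\ell=0$. For a nonempty finite set $s$, let $K(s)$ be the number that $\tau$ plays if I now moves $(s,w(n))$. The position is fixed and finite, so $K\leq_T\tau$.

We claim that for some $j\geq\ell$,
$$p(j+1)>K(\{p(\ell),\dots,p(j)\}).$$
Otherwise, define $h(j)=p(\ell)$ for $j\leq\ell$, and for $j\geq\ell$ let
$$h(j+1)=\max\{K(s)\mid \emptyset\neq s\subseteq\{0,\dots,h(j)\}\}.$$
Then $h\leq_T\tau$, and by induction $p(j)\leq h(j)$ for all $j$. This contradicts the choice of $p$.

Player I takes the least $j$ given by the claim and plays $s_n=\{p(\ell),\dots,p(j)\}$. This move is legal, and $(*)$ holds after it with $j+1$ in place of $\ell$.

In the resulting play, $\bigcup_n s_n=y\in I_w$. The whole play is recursive in $\tau\oplus w\oplus y$. We have $\tau\leq_T w$, and $y\leq w$ because $F$ is regressive. So $z\leq w$, and $\tau$ loses this play.
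\end{proof}

\begin{lemma}\label{lemma: I}
If $\sigma$ is a winning strategy for player I in $G_F$, then $F(\x)=\x$ for all $x\geq_T\sigma$.
\end{lemma}
\begin{proof}
Fix $x\geq_T\sigma$. We construct three plays $P_0,P_1,P_2$ in which I follows $\sigma$. First let $\sigma$ make its opening move in each of them, and let $m$ be the largest element of the opening block.

At stage $n$, player I has moved in round $n$ of all three plays. We visit the plays in the order
$$P_0,P_1,P_2\ \text{ if }x(n)=0,\qquad\qquad P_1,P_0,P_2\ \text{ if }x(n)=1.$$
At each visit, II plays the bit $x(n)$, and takes $k_n$ to be the largest element of any block played so far in any of the three plays. Then $\sigma$ makes its move for round $n+1$ of the visited play. In this way each new block lies entirely above all the earlier blocks.

Let $w_i$ be the sequence of bits played by I in $P_i$, and let $y_i$ be the union of his blocks there. The construction is recursive in $x$, so $w_i\leq_T x$. Since $\sigma$ wins and the bits of II form $x$, we have $x\leq w_i$ and $y_i\in I_{w_i}$. Hence $w_i\equiv x$, and
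$$y_0\oplus y_1\oplus y_2\in I_x.$$

Above $m$ the sets $y_0,y_1,y_2$ are pairwise disjoint. List the elements of their union above $m$ in increasing order, replace each element by the index $i$ of the set containing it, and delete consecutive repetitions. The result is an infinite word whose $n$-th group of three letters is $012$ if $x(n)=0$, and $102$ if $x(n)=1$. So $x\leq_T y_0\oplus y_1\oplus y_2$. Therefore $x\in I_x$, that is, $\x\leq F(\x)$.
\end{proof}

The main theorem follows by putting the two cases together.

\begin{proof}[Proof of Theorem \ref{main}]
If $F$ is bounded, then it is constant on a cone by Lemma \ref{lemma: bounded}. If not, then player I has a winning strategy in $G_F$ by Lemma \ref{lemma: II} and $\AD$, and $F$ is the identity on a cone by Lemma \ref{lemma: I}.

So regressive functions are trivial for every reducibility with moduli. By Lemma \ref{lemma: moduli}, this includes $\leq_A$.
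\end{proof}

The proof covers the reducibilities in Lemma \ref{lemma: moduli}(b) and (c) as well. For Borel maps it needs no hypothesis beyond $\ZFC$.

\begin{corollary}[$\ZFC$]\label{cor: borel}
Let $f:\R\to\R$ be of finite Baire class, and suppose that $x\equiv_A y$ implies $f(x)\equiv_A f(y)$. Then the induced function on the arithmetic degrees is trivial. In particular, no map of finite Baire class reduces the disjoint union of two copies of $\equiv_A$ to $\equiv_A$.
\end{corollary}
\begin{proof}
There are a real $a$ and some $n$ such that $f(x)\leq_T(x\oplus a)^{(n)}$ for all $x$. So the induced function $F$ is regressive. The set $B$, the sets $A_e$ and the payoff of $G_F$ are Borel, so Borel determinacy \cite{Martin75} suffices for the proof above.

A reduction as in the last sentence would induce two trivial injective functions with disjoint ranges. Both would be the identity on a cone, which is impossible.
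\end{proof}

By Theorem \ref{thm: universal}, both assertions of Corollary \ref{cor: borel} fail for arbitrary Borel maps. For Turing equivalence, Steifer \cite{Steifer} has recently shown that two copies do not reduce to one by any Borel map.

Finally, we show that condition (3) of Definition \ref{def: moduli} cannot be dropped, even for a reducibility that agrees with $\leq_A$ on a cone.

\begin{proposition}[$\ZF$]
There is a preorder $\leq^*$ satisfying (1) and (2) of Definition \ref{def: moduli}, and agreeing with $\leq_A$ on a Turing cone, whose degrees carry a nontrivial regressive function.
\end{proposition}
\begin{proof}
Take a perfect tree $T\subseteq2^{<\omega}$ such that each finite tuple of distinct paths is Cohen generic for all dense sets arithmetic in $\emptyset^{(\omega)}$. By genericity, no path is arithmetic in finitely many other paths, and $\emptyset^{(\omega)}$ is not arithmetic in finitely many paths. Let $\pi:\R\to[T]$ be the natural homeomorphism, and let $t=T\oplus\emptyset^{(\omega)}$. Note that $\pi(u)\oplus t\equiv_T u\oplus t$.

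Call a set $J$ of reals \emph{saturated} if it is closed under joins and downward under $\leq_A$, and
$$\pi(u)\in J\ \text{ and }\ u\oplus t\equiv_A v\oplus t\quad\Longrightarrow\quad\pi(v)\in J.$$
Put $v\leq^*y$ if $v$ belongs to every saturated set containing $y$. This is a preorder satisfying (1) and (2). If $y\geq_T t$, then $\{v\mid v\leq_A y\}$ is saturated, so $v\leq^*y$ if and only if $v\leq_A y$. Hence for $x_0,x_1\geq^*t$,
$$x_0\equiv^*x_1\iff x_0\oplus t\equiv_A x_1\oplus t.$$

For $x\geq^*t$, let $J_x$ consist of the reals arithmetic in finitely many paths $\pi(v)$ with $v\oplus t\equiv_A x\oplus t$. By the choice of $T$, the set $J_x$ contains no other path. So it is saturated, and it equals $\{v\mid v\leq^*\pi(x)\}$. It follows that sending the degree of $x$ to the degree of $\pi(x)$ gives a well-defined injective function on the cone above $t$. Extend it by the identity elsewhere. This function is regressive because $\pi(x)\leq_T x\oplus t$. It fixes no degree in the cone above $t$, because $\emptyset^{(\omega)}\leq^*x$ while $\emptyset^{(\omega)}\notin J_x$.
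\end{proof}

\begin{thebibliography}{99}

\bibitem{JM} C.~G. Jockusch, Jr. and T.~G. McLaughlin, Countable retracing functions and $\Pi^0_2$ predicates, \emph{Pacific J. Math.} 30 (1969), 67--93.

\bibitem{Kechris77} A.~S. Kechris, On a notion of smallness for subsets of the Baire space, \emph{Trans. Amer. Math. Soc.} 229 (1977), 191--207.

\bibitem{Ler83} M.~Lerman, \emph{Degrees of Unsolvability}, Springer, 1983.

\bibitem{Lutz} P.~Lutz, Martin's conjecture for regressive functions on the hyperarithmetic degrees, arXiv:2306.05746.

\bibitem{LS} P.~Lutz and B.~Siskind, Part 1 of Martin's Conjecture for order-preserving and measure-preserving functions, arXiv:2305.19646.

\bibitem{MSS} A.~Marks, T.~A. Slaman and J.~R. Steel, Martin's conjecture, arithmetic equivalence, and countable Borel equivalence relations, arXiv:1109.1875.

\bibitem{Martin68} D.~A. Martin, The axiom of determinateness and reduction principles in the analytical hierarchy, \emph{Bull. Amer. Math. Soc.} 74 (1968), 687--689.

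\bibitem{Martin75} D.~A. Martin, Borel determinacy, \emph{Ann. of Math.} 102 (1975), 363--371.

\bibitem{PY} Y.~Peng and L.~Yu, $\TD$ implies $\CCR$, arXiv preprint, December 2020.

\bibitem{Sacks90} G.~E. Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\bibitem{SS88} T.~A. Slaman and J.~R. Steel, Definable functions on degrees, in \emph{Cabal Seminar 81--85}, Lecture Notes in Math. 1333, Springer, 1988, 37--55.

\bibitem{Steifer} T.~Steifer, On the nonuniversality of Turing equivalence, arXiv:2612.13960.

\bibitem{VW} B.~Veli\v{c}kovi\'c and W.~H. Woodin, Complexity of reals in inner models of set theory, \emph{Ann. Pure Appl. Logic} 92 (1998), 283--295.

\end{thebibliography}

\end{document}
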